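\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Hv}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\title{Best-of-Both-Worlds Fairness Fails for Non-Additive Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible chores with additive costs can always be allocated by a lottery that is envy-free ex ante and envy-free up to one chore (EF1) ex post. We ask whether this \emph{best-of-both-worlds} guarantee extends to monotone costs, and settle the question for every number $n$ of agents. It holds for $n=2$ and fails for every $n\ge3$, already for submodular costs that consist of two setup charges. For supermodular costs, weakening both requirements does not help: no finite approximation of ex-ante envy-freeness can be guaranteed together with envy-freeness up to $k$ chores, for any $1\le k\le\frac1{100}\log_2 n$. The same logarithmic bound holds for XOS costs under exact ex-ante envy-freeness. The proofs build on the duality between lotteries and subsidies of Panchapakesan and Vaish. We fix a circulation on the agents and construct costs for which it is a dual certificate. On the positive side, exact ex-ante envy-freeness is achievable for all monotone costs if the ex-post comparison may both remove a chore from the envious bundle and add a chore to the envied one.
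\end{abstract}

\section{Introduction}
\label{sec:intro}

An allocation of chores is envy-free if no agent would rather do another agent's work than its own. When chores are indivisible, such an allocation need not exist. The usual relaxation is envy-freeness up to one chore (EF1), which lets an agent set aside one of its chores before comparing. EF1 does not depend on additivity: it is achievable for arbitrary monotone costs~\citep{BSV21}, as it is for arbitrary monotone valuations over goods~\citep{LMMS04}.

Randomization is equally robust. Assigning the bundles of any partition uniformly at random is envy-free in expectation, whatever the costs are. \emph{Best-of-both-worlds} (BoBW) fairness asks for the two guarantees together, that is, for a lottery that is envy-free ex ante and has only EF1 outcomes. \citet{AFSV24} constructed such lotteries for additive goods and for additive chores.

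Since neither guarantee needs additivity, a basic question is whether their combination does. For goods, the known results beyond additivity restrict the valuations to special classes or lose a factor of two ex ante~\citep{BEF21,HSV24,FMNP24,KPVVY25}. For additive mixtures of goods and chores, the guarantee was recently shown to hold~\citep{A26mixed}. To our knowledge, no monotone instance without a BoBW lottery was known, either for goods or for chores.

We answer this question for chores. The guarantee fails as soon as there are three agents, and it fails by an unbounded margin on both sides. Write EF$k$ for envy-freeness up to $k$ chores, and call a lottery ex-ante $\alpha$-EF if no agent's expected cost exceeds $\alpha$ times its expected cost for another agent's bundle. Our main result is that for every $k\geq1$, every $\alpha\ge1$, and every $n\ge2^{100k}$, there is an $n$-agent instance with monotone costs that has no ex-ante $\alpha$-EF and ex-post EF$k$ lottery (Theorem~\ref{thm:log}).

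\begin{table}[t]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Setting} & \textbf{Ex ante} & \textbf{Ex post} & \textbf{Reference}\\
\midrule
\multicolumn{4}{@{}l}{\textit{A lottery need not exist}}\\
Submodular; $n\ge3$ & EF & EF1 & Theorem~\ref{thm:setup}\\
Supermodular; $n\ge3$ & $\alpha$-EF, any $\alpha$ & EF1 & Corollary~\ref{cor:ef1}\\
Supermodular; $n\ge2^{100k}$ & $\alpha$-EF, any $\alpha$ & EF$k$ & Theorem~\ref{thm:log}\\
XOS; $n\ge2^{100k}$ & EF & EF$k$ & Theorem~\ref{thm:log}\\
\midrule
\multicolumn{4}{@{}l}{\textit{A lottery always exists}}\\
Additive & EF & EF1 & \citet{AFSV24}\\
Monotone; $n=2$ & EF & EF1 & Theorem~\ref{thm:two}\\
Subadditive & $3$-EF & EF2 & Theorem~\ref{thm:subadditive}\\
Monotone & EF & EF$^1_1$ & Theorem~\ref{thm:moreless}\\
\bottomrule
\end{tabular}
\caption{BoBW fairness for chores. EF$^1_1$ removes one chore from the envious bundle and adds one to the envied bundle.}
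\label{tab:results}
\end{table}

Our results are as follows (see also Table~\ref{tab:results}).
\begin{itemize}
\item Ex-ante EF and ex-post EF1 are compatible for all monotone costs if and only if there are at most two agents (Theorems~\ref{thm:setup} and~\ref{thm:two}). The counterexample has $n+1$ chores. Its costs are coverage functions and also weighted rank functions of partition matroids.
\item No constant number of removed chores restores the guarantee. At least $\Omega(\log n)$ removals are needed for XOS costs, and hence for subadditive costs. For supermodular costs, this remains true under any finite approximation of ex-ante EF (Theorem~\ref{thm:log}).
\item In all of these instances, no allocation with the ex-post property can be made envy-free by subsidies.
\item Two other relaxations do work. Subadditive costs admit an ex-ante $3$-EF and ex-post EF2 lottery (Theorem~\ref{thm:subadditive}). Monotone costs admit an ex-ante EF and ex-post EF$^1_1$ lottery (Theorem~\ref{thm:moreless}), and so do monotone valuations over goods.
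\end{itemize}

\paragraph{Technical overview.}
We start from an idea of \citet{PV26}. They showed that, after the agents' valuations are rescaled, the absence of a BoBW lottery is always certified by a \emph{circulation} of weights on the pairwise envy comparisons. Subsidies cancel along a circulation, and they used this to rule out certificates. We use the same structure to produce certificates. We fix the circulation in advance, as a directed cycle through all agents, and then design the costs around it.

What makes the design possible is a feature of chores. An EF$k$ comparison evaluates an agent's bundle only \emph{after} chores have been removed from it, so it leaves much freedom in the cost of the whole bundle. We choose a family of \emph{heavy} bundles such that every fair allocation contains one, and every heavy bundle has an agent who cannot receive it fairly. We then let the cost of each heavy bundle fall steeply along the cycle, ending at that agent. Whoever receives the bundle finds it far more costly than the next agent does, and this yields the certificate. Finally, a term common to all agents' costs cancels just as a subsidy does, which lets us move the instance into the XOS class.

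\paragraph{The scope of our results.}
Our impossibility results concern chores. They therefore also apply to doubly monotone valuations, where each agent regards each item as a good or a chore and EF1 allocations always exist~\citep{BSV21}. They do not settle whether ex-ante EF and ex-post EF1 are compatible for monotone \emph{goods}. There, EF1 evaluates the agent's own bundle as a whole, and the freedom we exploit is absent.

\subsection{Related Work}

\paragraph{Best-of-both-worlds fairness.}
For goods, ex-ante EF and ex-post EF1 are compatible under multi-demand valuations~\citep{HSV24}, and under matroid-rank valuations if goods may be left unallocated~\citep{BEF21}. For subadditive goods, \citet{FMNP24} achieved ex-ante $\frac12$-EF with ex-post EF1 and $\frac12$-EFX, where EFX is envy-freeness up to \emph{any} good. They also proved impossibility results, but these require approximate EFX ex post and do not apply to EF1. \citet{KPVVY25} achieved ex-ante $\frac12$-EF for monotone goods with partial EFX allocations. \citet{SV26} gave BoBW lotteries for classes of Boolean valuations.

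\paragraph{Fair division with subsidies.}
\citet{HS19} characterized the allocations that can be made envy-free by payments. The work closest to ours is that of \citet{PV26}, who reduced the existence of BoBW lotteries to the existence of such allocations. They also gave a three-agent instance with submodular goods in which no EF1 allocation is envy-freeable. That instance does have a BoBW lottery. Our instances have neither, and the failure extends from EF1 to EF$k$.

\paragraph{Rounding continuous divisions.}
Rounding an envy-free division of an interval is an established way to obtain approximate fairness without additivity~\citep{BCF22}. \citet{DF25} combined continuous division with randomized rounding to bound non-additive discrepancy and subsidies. Theorem~\ref{thm:moreless} is a short application of this approach.

\section{Preliminaries}
\label{sec:prelims}

Let $N=\{1,\dots,n\}$ be a set of $n\ge2$ agents, with indices taken modulo $n$, and let $M$ be a set of $m$ chores. An \emph{allocation} $A=(A_1,\dots,A_n)$ divides all of $M$ into disjoint bundles, some of which may be empty. Agent $i$ has a cost function $c_i:2^M\to\R_{\ge0}$. Throughout, $c_i(\emptyset)=0$ and $c_i$ is \emph{monotone}, meaning that $c_i(S)\le c_i(T)$ for $S\subseteq T$. We write $S+g$ and $S-g$ for adding and removing a chore, and $c_i(g)$ for $c_i(\{g\})$.

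\paragraph{Cost domains.}
A cost function $c$ is \emph{submodular} if
\[
c(S+g)+c(S+h)\ge c(S+g+h)+c(S)
\]
for all $S$ and all distinct $g,h\notin S$. It is \emph{supermodular} if the reverse inequality always holds. It is \emph{XOS} if it is a maximum of finitely many nonnegative additive functions, and \emph{subadditive} if $c(S\cup T)\le c(S)+c(T)$ for all $S,T$. Submodular costs are XOS, and XOS costs are subadditive. A set function is \emph{strictly increasing} if adding a chore always raises its value.

\paragraph{Fairness notions.}
An allocation $A$ is \emph{EF$k$} if, for all $i,j\in N$, some $D\subseteq A_i$ with $|D|\le k$ satisfies $c_i(A_i\setminus D)\le c_i(A_j)$. It is \emph{EF$^1_1$} if, for all $i,j\in N$, there are sets $D,D'\subseteq M$, each of size at most one, with $c_i(A_i\setminus D)\le c_i(A_j\cup D')$. This is the chores version of the ``more-and-less'' relaxation of \citet{BK19}. For goods with valuations $v_i$, that condition reads $v_i(A_i\cup D')\ge v_i(A_j\setminus D)$.

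\paragraph{Lotteries and subsidies.}
A \emph{lottery} is a probability distribution over allocations. It has a property \emph{ex post} if every allocation in its support has it. For $\alpha\ge1$, it is \emph{ex-ante $\alpha$-EF} if
\[
\E[c_i(A_i)]\le\alpha\,\E[c_i(A_j)]\qquad\text{for all }i,j\in N,
\]
and \emph{ex-ante EF} if this holds with $\alpha=1$. An allocation is \emph{envy-freeable} if there are payments $p\in\R^n_{\ge0}$ with $c_i(A_i)-p_i\le c_i(A_j)-p_j$ for all $i,j\in N$.

\paragraph{Circulations.}
A \emph{circulation} is a vector of weights $\mu_{ij}\ge0$, one for each ordered pair of distinct agents, such that $\sum_{j\ne i}\mu_{ij}=\sum_{j\ne i}\mu_{ji}$ for every $i$. The \emph{weighted envy} of an allocation is
\[
\Delta^\alpha_\mu(A)\coloneqq\sum_{i\ne j}\mu_{ij}\bigl(c_i(A_i)-\alpha\,c_i(A_j)\bigr).
\]

\section{From Excluded Bundles to Dual Certificates}
\label{sec:reduction}

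In this section, we reduce the construction of a counterexample to a combinatorial condition that does not mention lotteries.

A \emph{template} consists of strictly increasing functions $b_1,\dots,b_n:2^M\to\mathbb Z_{\ge0}$ with $b_i(\emptyset)=0$, and a family $\Hv$ of nonempty bundles that is closed under taking supersets. Bundles in $\Hv$ are \emph{heavy}, and all others are \emph{light}. An allocation $A$ is \emph{$k$-admissible} if, for every agent $j$ and every light bundle $L$ of $A$, there is a set $D\subseteq A_j$ with
\begin{equation}
|D|\le k\qquad\text{and}\qquad b_j(A_j\setminus D)\le b_j(L).
\label{eq:admissible}
\end{equation}
In other words, $A$ is EF$k$ under $b$ when envy toward heavy bundles is ignored.

\begin{theorem}[Exclusion-to-impossibility reduction]
\label{thm:reduction}
Let $k\ge1$. Suppose that a template satisfies the following conditions.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
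\item Every $k$-admissible allocation contains a heavy bundle.
\item For every heavy bundle $S$, some agent $e(S)$ receives $S$ in no $k$-admissible allocation.
\end{enumerate}
Then, on the same agents and chores,
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item for every $\alpha\ge1$, there are supermodular costs with no ex-ante $\alpha$-EF and ex-post EF$k$ lottery;
\item there are XOS costs with no ex-ante EF and ex-post EF$k$ lottery.
\end{enumerate}
In both cases, no EF$k$ allocation is envy-freeable.
\end{theorem}

The proof uses two lemmas. The first shows that a circulation with positive weighted envy rules out both lotteries and subsidies (Lemma~\ref{lem:certificate}). It rests on the cancellation argument of \citet{PV26}. The second moves a cost function into the required class without changing how it ranks bundles (Lemma~\ref{lem:classes}). Passing between valuation classes in this way is a familiar device; see, for example, \citet{AMM26} for EFX.

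\begin{lemma}[Circulation certificate]
\label{lem:certificate}
Let $\F$ be a set of allocations, $\mu$ a circulation, and $\alpha\ge1$. Suppose that $\Delta^\alpha_\mu(A)>0$ for every $A\in\F$. Then no lottery supported on $\F$ is ex-ante $\alpha$-EF. Moreover, for every function $z:2^M\to\R$, under the costs $c_1+z,\dots,c_n+z$, no lottery supported on $\F$ is ex-ante EF and no allocation in $\F$ is envy-freeable.
\end{lemma}

\begin{proof}
An ex-ante $\alpha$-EF lottery has $\E[\Delta^\alpha_\mu(A)]\le0$, which proves the first claim.

Costs are nonnegative, so $\Delta^1_\mu(A)\ge\Delta^\alpha_\mu(A)>0$ for $A\in\F$. Since $\mu$ is a circulation, every $p\in\R^n$ satisfies
\begin{equation}
\sum_{i\ne j}\mu_{ij}(p_i-p_j)=0.
\label{eq:cancel}
\end{equation}
Taking $p_i=z(A_i)$ shows that adding $z$ to all costs leaves $\Delta^1_\mu(A)$ unchanged. It therefore stays positive on $\F$, which excludes ex-ante EF lotteries. If payments $p$ made $A$ envy-free, then the envy of $i$ toward $j$ would be at most $p_i-p_j$. By \eqref{eq:cancel}, this would give $\Delta^1_\mu(A)\le0$.
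\end{proof}

\begin{lemma}[Order-preserving transformations]
\label{lem:classes}
Let $r:2^M\to\mathbb Z_{\ge0}$ be strictly increasing with $r(\emptyset)=0$, and let $R\ge2$. Then $c(S)\coloneqq R^{r(S)}-1$ is supermodular. For every $K\ge m\,c(M)$, the function $\tilde c(S)\coloneqq c(S)+K\cdot\one[S\ne\emptyset]$ is XOS. The functions $r$, $c$, and $\tilde c$ induce the same weak order on bundles.
\end{lemma}

\begin{proof}
The last claim holds because $x\mapsto R^x-1$ is strictly increasing and $\emptyset$ is the unique minimizer of $r$.

For distinct $g,h\notin S$, the integer $r(S+g+h)$ exceeds both $r(S+g)$ and $r(S+h)$. Hence $R^{r(S+g+h)}\ge R^{r(S+g)}+R^{r(S+h)}$, which implies supermodularity.

For $S\neq\emptyset$, define the additive function $a_S(T)\coloneqq\tilde c(S)\,|S\cap T|/|S|$. Then $a_S(S)=\tilde c(S)$, so it suffices to show that $a_S(T)\le\tilde c(T)$ for every nonempty $T$. If $T\supseteq S$, this follows from monotonicity. Otherwise,
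\[
a_S(T)\le\Bigl(1-\frac1m\Bigr)\Bigl(K+\frac Km\Bigr)\le K\le\tilde c(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $B\coloneqq\max_i b_i(M)$. For a heavy bundle $S$, let $\rho_j(S)\in\{0,\dots,n-1\}$ be the residue of $e(S)-j$ modulo $n$. Define
\[
r_j(S)\coloneqq
\begin{cases}
b_j(S)&\text{if $S$ is light},\\
B+n|S|+\rho_j(S)&\text{if $S$ is heavy}.
\end{cases}
\]
Light bundles have value at most $B$, and heavy bundles have value greater than $B$. Adding a chore to a heavy bundle keeps it heavy and raises $r_j$ by at least $n-(n-1)=1$. Thus each $r_j$ is strictly increasing, and $r_j(\emptyset)=0$. By the choice of $\rho$,
\begin{equation}
r_j(S)=r_{j+1}(S)+1\qquad\text{whenever $S$ is heavy and $j\ne e(S)$.}
\label{eq:step}
\end{equation}

Fix $\alpha\ge1$. Set $R\coloneqq\lceil\alpha n\rceil$ and $c_j(S)\coloneqq R^{r_j(S)}-1$. These costs are supermodular by Lemma~\ref{lem:classes}. Let $\F$ be the set of their EF$k$ allocations.

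\emph{Every $A\in\F$ is $k$-admissible.} Take an agent $j$ and a light bundle $L$ of $A$. Since $c_j$ and $r_j$ order bundles alike, some $D\subseteq A_j$ with $|D|\le k$ has $r_j(A_j\setminus D)\le r_j(L)$. We have $b_j\le r_j$ everywhere and $r_j(L)=b_j(L)$, so \eqref{eq:admissible} holds.

\emph{The certificate.} Let $\mu_{j+1,j}\coloneqq1$ for every $j$, and let all other weights be zero. This is a circulation, and
\[
\Delta^\alpha_\mu(A)=\sum_{j\in N}c_j(A_j)-\alpha\sum_{j\in N}c_{j+1}(A_j).
\]
Fix $A\in\F$. Choose $t$ maximizing $r_{t+1}(A_t)$, and call the maximum $r^\star$. By (H1), $A$ has a heavy bundle, so $r^\star>B$ and $A_t$ is heavy. By (H2), $t\ne e(A_t)$. Hence \eqref{eq:step} gives $r_t(A_t)=r^\star+1$, and
\[
\Delta^\alpha_\mu(A)\ge\bigl(R^{r^\star+1}-1\bigr)-\alpha n\bigl(R^{r^\star}-1\bigr)\ge\alpha n-1>0.
\]
Lemma~\ref{lem:certificate} with $z=0$ proves (a), together with the claim about envy-freeability.

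For (b), take the costs just constructed for $\alpha=1$. Add to each of them the common term $z(S)\coloneqq K\cdot\one[S\ne\emptyset]$, where $K\coloneqq m\max_i c_i(M)$. By Lemma~\ref{lem:classes}, the new costs are XOS and their set of EF$k$ allocations is still $\F$. The second part of Lemma~\ref{lem:certificate} completes the proof.
\end{proof}

\section{Impossibility Results}
\label{sec:consequences}

\subsection{Envy-freeness up to one chore}

With $n+1$ chores, an EF1 allocation gives one agent a pair, and that pair must contain the agent's cheapest chore. If three agents disagree about which chore is cheapest, then no pair suits all of them.

\begin{corollary}[No finite approximation with EF1]
\label{cor:ef1}
For every $n\ge3$ and $\alpha\ge1$, there is an instance with $n$ agents, $n+1$ chores, and supermodular costs that has no ex-ante $\alpha$-EF and ex-post EF1 lottery.
\end{corollary}

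\begin{proof}
Let $M=\{a_1,\dots,a_n,d\}$ and $b_i(S)\coloneqq|S|+|S\setminus\{a_i\}|$. Call a bundle heavy if it has at least two chores. Condition (H1) holds by the pigeonhole principle.

Consider a $1$-admissible allocation. It has no empty bundle, since a heavy bundle has positive $b_j$-value even after one removal. It therefore consists of one pair and $n-1$ singletons. Suppose that agent $j$ holds the pair. If $a_j\notin A_j$, then $\{a_j\}$ is a light bundle of $b_j$-value $1$, while $A_j$ retains value $2$ after one removal. Hence $a_j\in A_j$.

Since $n\ge3$, each pair $S$ omits some $a_i$, and we take $e(S)=i$. Larger bundles never occur, so any choice of $e(S)$ works for them. Thus (H2) holds, and Theorem~\ref{thm:reduction} applies.
\end{proof}

The same obstruction arises for very simple submodular costs. In the next instance, agent $i$ pays one setup charge for chore $a_i$, and another that covers any number of the remaining chores.

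\begin{theorem}[Submodular impossibility]
\label{thm:setup}
Let $n\ge3$, let $M=\{a_1,\dots,a_n,d\}$, and let
\[
c_i(S)\coloneqq n\cdot\one[a_i\in S]+(n+1)\cdot\one\bigl[S\setminus\{a_i\}\ne\emptyset\bigr].
\]
These costs are submodular. No lottery is ex-ante EF and ex-post EF1, and no EF1 allocation is envy-freeable.
\end{theorem}

\begin{proof}
Each $c_i$ is a weighted coverage function and hence submodular.

\emph{The EF1 allocations.} Nonempty bundles have positive cost, and some bundle has at least two chores. An EF1 allocation therefore has no empty bundle, so it consists of one pair and $n-1$ singletons. Let $t$ hold the pair. If $a_t\notin A_t$, then $t$ still pays $n+1$ after one removal, whereas the singleton $\{a_t\}$ costs it only $n$. Hence $a_t\in A_t$.

\emph{The certificate.} Take $\mu_{ij}=1$ for all $i\ne j$. Then
\[
\Delta^1_\mu(A)=\sum_{j\in N}f_j(A_j),\qquad\text{where }f_j(S)\coloneqq\sum_{i\in N}\bigl(c_j(S)-c_i(S)\bigr).
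\]
For singletons, $f_j(\{a_j\})=-(n-1)$, and $f_j(\{g\})\ge0$ for $g\ne a_j$.

A pair costs agent $i$ exactly $2n+1$ if it contains $a_i$, and $n+1$ otherwise. Let $Q\coloneqq\{i:a_i\notin A_t\}$, so that $|Q|\ge n-2\ge1$. Since $a_t\in A_t$, we have $f_t(A_t)=n|Q|$. An agent $j$ can receive the singleton $\{a_j\}$ only if $j\in Q$. Therefore
\[
\Delta^1_\mu(A)\ge n|Q|-(n-1)|Q|=|Q|>0
\]
for every EF1 allocation $A$. Lemma~\ref{lem:certificate} gives both conclusions.
\end{proof}

\subsection{Envy-freeness up to logarithmically many chores}

We now prove our main result. Some agents will be given a sparse set of chores that they find twice as costly as the rest. Because the set is sparse, some light bundle contains few of its chores, and so the agent cannot fairly be given a bundle drawn entirely from it. With enough agents, every bundle of the relevant size lies within some agent's set.

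\begin{theorem}[Logarithmic lower bound]
\label{thm:log}
Let $k\ge1$ and $n\ge2^{100k}$. With $n$ agents and $10kn$ chores,
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item for every $\alpha\ge1$, there are supermodular costs with no ex-ante $\alpha$-EF and ex-post EF$k$ lottery;
\item there are XOS costs with no ex-ante EF and ex-post EF$k$ lottery.
\end{enumerate}
In both cases, no EF$k$ allocation is envy-freeable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:reduction}, it suffices to construct a template satisfying (H1) and (H2).

\emph{The template.} Split the $10kn$ chores as evenly as possible into $320k$ blocks. Each block has at most $\lceil n/32\rceil\le n/16$ chores. Let $X_1,\dots,X_q$ be all unions of exactly $16k$ blocks. Their number is
\[
q=\binom{320k}{16k}\le(20\mathrm e)^{16k}<2^{93k}.
\]
Since $10k+1\le2^{4k}$, we have
\begin{equation}
q\,(10k+1)<n.
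\label{eq:few}
\end{equation}
Set $X_i\coloneqq\emptyset$ for $q<i\le n$. Then $|X_i|\le kn$ for every $i$. Moreover, a set of at most $16k$ chores meets at most $16k$ blocks, so it is contained in some $X_i$. Define
\[
b_i(S)\coloneqq|S|+|S\cap X_i|.
\]
Finally, \emph{mark} any $n+1$ chores. A bundle is heavy if it has at least $9k$ chores and at least two of them are marked. This family is closed under taking supersets.

Fix a $k$-admissible allocation $A$. At most $(n+1)/2$ bundles contain two marked chores, so at least $(n-1)/2\ge n/3$ bundles of $A$ are light. For every agent $j$ and every light bundle $L$ of $A$, condition~\eqref{eq:admissible} gives
\begin{align}
|A_j|-k&\le b_j(L),\label{eq:size}\\
2\bigl(|A_j|-k\bigr)&\le b_j(L)\qquad\text{if }A_j\subseteq X_j.\label{eq:double}
\end{align}

\emph{Every bundle has at least $9k$ chores.} Suppose that a bundle $L$ of $A$ has at most $9k-1$ chores. Then $L$ is light. By \eqref{eq:size}, each agent $j>q$ holds at most $10k-1$ chores, and each agent $j\le q$ holds at most $2|L|+k\le20k$ chores. By \eqref{eq:few}, the total number of chores is then at most
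\[
(n-q)(10k-1)+20kq=10kn-n+q(10k+1)<10kn,
\]
a contradiction.

\emph{Condition (H1).} There are $n+1$ marked chores, so some bundle of $A$ contains two of them. It has at least $9k$ chores and is therefore heavy.

\emph{Condition (H2).} Fix an agent $j$. The numbers $b_j(A_i)-9k$, for $i\in N$, are nonnegative, and their sum is
\[
10kn+|X_j|-9kn\le2kn.
\]
Since at least $n/3$ bundles are light, some light bundle $L$ has $b_j(L)\le9k+6k=15k$. By \eqref{eq:size}, it follows that $|A_j|\le16k$. If $A_j\subseteq X_j$, then \eqref{eq:double} and $|A_j|\ge9k$ would give $16k\le15k$. We conclude that in every $k$-admissible allocation,
\[
|A_j|\le16k\quad\text{and}\quad A_j\not\subseteq X_j\qquad\text{for all }j\in N.
\]
Now let $S$ be heavy. If $|S|>16k$, then no agent receives $S$ in a $k$-admissible allocation, and $e(S)$ may be arbitrary. Otherwise, $S\subseteq X_i$ for some $i$, and we take $e(S)=i$.
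\end{proof}

\section{Limits of the Impossibility}
\label{sec:limits}

We now show that three features of our results are necessary. There must be at least three agents. The arbitrary factor $\alpha$ in Theorem~\ref{thm:log} does not carry over to XOS costs when $k\geq 2$. Finally, the ex-post comparison must leave the envied bundle unchanged.

\subsection{Two agents}

For two agents, there is a partition that is EF1 under both assignments. \citet{KSV20} proved this for responsive valuations. For monotone functions, it can be deduced from a hypergraph coloring theorem of \citet{BL24}. We include a direct proof.

\begin{theorem}[Two-agent existence]
\label{thm:two}
Every instance with two agents and monotone costs has an ex-ante EF and ex-post EF1 lottery.
\end{theorem}

\begin{proof}
Say that agent $i$ \emph{rejects} $S$ if $S\ne\emptyset$ and $c_i(S-g)>c_i(M\setminus S)$ for every $g\in S$. By monotonicity, an agent that rejects $S$ also rejects every superset of $S$, and it does not reject $M\setminus S$. Let $\sigma_i(S)$ be $1$ if $i$ rejects $S$, $-1$ if $i$ rejects $M\setminus S$, and $0$ otherwise. Then $\sigma_i$ is nondecreasing, $\sigma_i(M\setminus S)=-\sigma_i(S)$, and $\sigma_i(\emptyset)\le0\le\sigma_i(M)$.

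Adding a chore $g$ to $S$ cannot take $\sigma_i$ from $-1$ to $1$. That would require each of $c_i(S)$ and $c_i(M\setminus(S+g))$ to exceed the other.

It suffices to find $S$ with $\sigma_1(S)=\sigma_2(S)=0$. Both assignments of $S$ and $M\setminus S$ are then EF1, and the uniform lottery over them is ex-ante EF.

Suppose that no such $S$ exists. Given an ordering of $M$, consider its chain of prefixes from $\emptyset$ to $M$. The zeros of $\sigma_i$ form a nonempty interval $Z_i$ of this chain, and $Z_1\cap Z_2=\emptyset$. Call the ordering \emph{positive} if $Z_1$ comes first, and \emph{negative} otherwise. For a positive ordering, $\sigma_1\ge\sigma_2$ on all prefixes, and the inequality is strict on $Z_1\cup Z_2$, which contains at least two prefixes. For a negative ordering, the reverse holds.

Swapping two adjacent chores changes only one prefix. At least one strict inequality survives, so the sign of the ordering is unchanged. Hence all orderings have the same sign. However, reversing an ordering replaces its prefixes by their complements, which changes the sign. This is a contradiction.
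\end{proof}

\subsection{Approximate envy-freeness for subadditive costs}

The next lottery runs the top-trading envy-cycle procedure of \citet{BSV21} until $n$ chores remain, and then assigns those at random.

\begin{theorem}[Subadditive approximation]
\label{thm:subadditive}
Every instance with subadditive costs has an ex-ante $3$-EF and ex-post EF2 lottery.
\end{theorem}

\begin{proof}
By adding dummy chores of zero marginal cost, we may assume that $m\ge n$. Start with empty bundles $B_1,\dots,B_n$. While more than $n$ chores are unallocated, perform the following two steps.
\begin{enumerate}
\item If no agent holds a bundle that it finds cheapest, let each agent point to the holder of such a bundle. Choose a cycle of pointers, and give each agent on it the bundle it points to.
\item Choose an agent $i$ that holds a bundle it finds cheapest. Add to $B_i$ an unallocated chore $g$ minimizing $c_i(g)$.
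\end{enumerate}
We claim that each agent $i$ always has a set $D_i\subseteq B_i$ with $|D_i|\le1$ such that
\[
c_i(B_i\setminus D_i)\le\min_j c_i(B_j)
\qquad\text{and}\qquad
c_i(D_i)\le c_i(h)\ \text{ for every unallocated }h.
\]
Take $D_i=\emptyset$ initially and whenever $i$ moves in Step~1, and take $D_i=\{g\}$ whenever $i$ is chosen in Step~2. Both inequalities hold at these moments. They persist because $\min_jc_i(B_j)$ never decreases and the set of unallocated chores only shrinks.

Assign the last $n$ chores by a uniformly random bijection. Let $g_i$ be the chore given to $i$, and let $A_i\coloneqq B_i+g_i$. Removing $D_i+g_i$ from $A_i$ shows that every outcome is EF2. For any agents $i$ and $j$, subadditivity gives
\[
c_i(A_i)\le c_i(B_i\setminus D_i)+c_i(D_i)+c_i(g_i)\le c_i(B_j)+c_i(g_j)+c_i(g_i).
\]
The chores $g_i$ and $g_j$ have the same distribution. By monotonicity, each of the three terms on the right therefore has expectation at most $\E[c_i(A_j)]$.
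\end{proof}

\subsection{Removing one chore and adding another}

Our last result uses the classical existence theorems for envy-free division of an interval.

\begin{theorem}[Interval division; \citealp{S80,S99}]
\label{thm:interval}
Let $f_1,\dots,f_n$ be continuous nonnegative functions on $\{(x,y):0\le x\le y\le m\}$ with $f_i(x,x)=0$ for all $x$. Then $[0,m]$ can be cut into $n$ possibly degenerate intervals $[x_i,y_i]$, one for each agent, such that $f_i(x_i,y_i)\le f_i(x_j,y_j)$ for all $i,j$. There is also such a division with $f_i(x_i,y_i)\ge f_i(x_j,y_j)$ for all $i,j$.
\end{theorem}

\begin{theorem}[More-and-less existence]
\label{thm:moreless}
Every instance with monotone costs has an ex-ante EF and ex-post EF$^1_1$ lottery supported on at most $n$ allocations. The same holds for goods with monotone valuations.
\end{theorem}

\begin{proof}
Write $M=\{g_1,\dots,g_m\}$. For $0\le x\le y\le m$ and $u\in[0,1)$, define
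\[
I_u(x,y)\coloneqq\{g_t:\lfloor x+u\rfloor<t\le\lfloor y+u\rfloor\},
\qquad
f_i(x,y)\coloneqq\int_0^1c_i\bigl(I_u(x,y)\bigr)\,du.
\]
Moving an endpoint by $\delta$ changes $I_u(x,y)$ only for a set of $u$ of measure at most $\delta$, so $f_i$ is continuous. It is also nonnegative and vanishes when $x=y$. Take the first division in Theorem~\ref{thm:interval}, and set $A^u_i\coloneqq I_u(x_i,y_i)$.

Each $A^u$ is an allocation. For uniformly random $u$, we have $\E[c_i(A^u_j)]=f_i(x_j,y_j)$, so the resulting lottery is ex-ante EF. As $u$ increases, each of the $n-1$ rounded cuts moves at most once, by one position to the right. Hence there are at most $n$ distinct allocations, and
\begin{equation}
|A^u_i\setminus A^{u'}_i|\le1\qquad\text{for all }i\in N\text{ and }u,u'\in[0,1).
\label{eq:close}
\end{equation}

Fix $u$ and agents $i,j$. Choose $u'$ minimizing $c_i(A^{u'}_i)$ and $u''$ maximizing $c_i(A^{u''}_j)$. Then
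\[
c_i(A^u_i\cap A^{u'}_i)\le c_i(A^{u'}_i)\le f_i(x_i,y_i)\le f_i(x_j,y_j)\le c_i(A^{u''}_j)\le c_i(A^u_j\cup A^{u''}_j).
\]
By \eqref{eq:close}, the first set omits at most one chore of $A^u_i$, and the last set adds at most one chore to $A^u_j$. Thus $A^u$ is EF$^1_1$.

For goods, use the second division in Theorem~\ref{thm:interval}. Choose $u'$ to maximize agent $i$'s value for its own bundle and $u''$ to minimize its value for $j$'s bundle. The displayed inequalities are then reversed, with union and intersection exchanged.
\end{proof}

\section{Concluding Remarks}

We showed that the BoBW guarantee for additive chores fails for submodular costs with three or more agents. For general monotone costs, it cannot be recovered by a constant-factor relaxation ex ante combined with a constant number of removals ex post. Each impossibility is certified by a fixed circulation, which rules out subsidies at the same time.

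Three questions remain. First, we do not know how many removals \emph{suffice} for $n$ agents, or whether the logarithmic bound is tight. Second, our submodular example rules out only EF1, so ex-ante EF might still be compatible with EF2 for submodular costs. Third, the existence of ex-ante EF lotteries over complete EF1 allocations of monotone \emph{goods} remains open. Theorem~\ref{thm:moreless} shows that such lotteries exist if the envious agent may also add one good to its own bundle.

\end{document}
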